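\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf The fractal cylinder process: short proofs of the existence and
connectivity phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

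\begin{abstract}
We give short, self-contained proofs of the main results of Broman, Elias,
Mussini and Tykesson on the fractal cylinder process in $\R^d$. These are the
existence phase transition, including emptiness at the critical point, and the
connectivity phase transition.

The original proof that a connected phase exists required $d\geq 4$. It went
through an analysis of random ellipsoids and a comparison with the fractal ball
model. We replace all of this by the Cauchy--Schwarz inequality, applied to
three boxes which no thin cylinder can meet simultaneously. The argument works
for every $d\geq 3$, and so it also settles the case $d=3$, which was left open.

The Hausdorff dimension of the fractal and the description of its sections
follow in a few lines each.
\end{abstract}

\section{Introduction and statement of results}

This paper concerns the fractal cylinder model of Broman, Elias, Mussini and
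Tykesson \cite{BEMT}, in which infinitely long cylinders of all small radii are
removed from $\R^d$ in a scale invariant way. Using one fixed radius instead
gives the Poisson cylinder model. The vacant set of that model percolates at low
intensity, as was shown in \cite{TW} for $d\geq 4$ and in \cite{HST} for $d=3$.

The fractal model is a relative of Mandelbrot's fractal percolation
\cite{CCD,DM} and of the Poissonian fractals generated by bounded sets
\cite{BC}. In those models, distant regions are independent. Here, any two balls
are met by infinitely many common cylinders. Our aim is to show that the
results of \cite{BEMT} nevertheless have short and elementary proofs.

We begin with a brief description of the model; the details are in Section
\ref{sec:models}. Let $\nu_d$ be the isometry invariant measure on the space
$\mathrm{A}(d,1)$ of lines in $\R^d$ which gives mass one to the lines meeting
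the unit ball. Under $\BP=\BP_\lambda$, let $\omega$ be a Poisson process on
$\mathrm{A}(d,1)\times(0,1]$ with intensity $\lambda\,\nu_d\times r^{-d}\id r$,
where $\lambda>0$. With $\Fc(L,r)$ the open cylinder with axis $L$ and radius
$r$, the vacant set is
\[
\V=\R^d\setminus\bigcup_{(L,r)\in\omega}\Fc(L,r).
\]

The first phase transition is the one where $\V$ disappears. Put
$H_k=\R^k\times\{0\}^{d-k}$ and
\[
\lambda_e(d,k)=\inf\{\lambda>0:\BP_\lambda(\V\cap H_k=\emptyset)=1\}.
\]

\begin{theorem}\label{thm:existence}
Let $d\geq 2$ and $1\leq k\leq d$. The set $\V\cap H_k$ is almost surely
non-empty if $\lambda<k$, and almost surely empty if $\lambda\geq k$. In
particular, $\lambda_e(d,k)=k$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{BEMT} (we use the numbering of the arXiv version).
Covering results of this kind go back to Shepp \cite{Shepp}. We keep the plan of
\cite{BJT,BEMT}, namely a second moment bound below the critical point and a
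first moment bound with an extinction argument at it; see also \cite{Broman}.
Both halves become shorter. By treating each direction separately we avoid the
estimate from \cite{TW} for lines meeting two balls, and the extinction argument
is reduced to the single inequality \eqref{eqn:kill}.
\end{remark}

The second phase transition concerns connectivity. A set is totally disconnected
if none of its connected subsets has more than one point, and we put
\[
\lambda_c=\inf\{\lambda>0:\BP_\lambda(\V\text{ is totally disconnected})>0\}.
\]

\begin{theorem}\label{thm:connectivity}
If $d\geq 3$, then $0<\lambda_c\leq d-1$. If $d\in\{2,3\}$ and $\lambda>0$, then
$\V\cap H_2$ is almost surely totally disconnected. In particular, $\lambda_c=0$
when $d=2$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{BEMT}, where $\lambda_c>0$ was proved for
$d\geq4$. The case $d=3$ was left open there, and we know of no earlier proof
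of it.

Our main simplification is in the proof that $\lambda_c>0$. In
\cite[Sections 5--8]{BEMT}, one computes the axes of the ellipsoids
$\Fc(L,r)\cap H_k$, finds the moments and tails of their diameters, dominates
them by a fractal ball model, and then quotes the existence of a connected phase
for that model. We need none of these steps. We define bad boxes recursively, as
is done for fractal percolation in \cite{CCD,DM}. Unless the bad sub-boxes of a
box all lie near one line, three of them are met by no common thin cylinder. If
each of these three is bad with probability $\beta$, then all three are bad with
probability at most $\beta^{3/2}$. Since $3/2>1$, the recursion closes, and since
$d\geq3$, one can walk around a line.

The inequality with exponent $3/2$ is that of Loomis and Whitney \cite{LW}, in
the form for product measures given by Finner \cite{Finner}. The idea of
renormalizing with three unaligned boxes appears in the work of Alves and
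Teixeira \cite{AT} on cylinders of fixed radius. Their decoupling inequality
requires sprinkling of both intensity and radius and has an error term, while
Lemma \ref{lem:three} below has neither.
\end{remark}

For completeness we also prove the two remaining theorems from the introduction
of \cite{BEMT}. Neither is used in the proofs of the theorems above. In the
first, an ellipsoid is identified with the pair formed by its centre and its
shape (its translate centred at the origin), and $\ell_k$ is Lebesgue measure on
$H_k$.

\begin{theorem}\label{thm:ellipsoids}
Let $1\leq k\leq d-1$. Place cylinders of radius $r$ around the lines of a
Poisson process with intensity $\lambda\nu_d$. Their non-empty intersections with
$H_k$ form a Poisson process of ellipsoids with intensity
$\lambda\ell_k\times\xi_{k,r}$, where $\xi_{k,r}$ is given by \eqref{eqn:xi}.
The same holds for the fractal process, with $\xi_{k,r}$ replaced by
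$\xi_k=\int_0^1\xi_{k,r}\,r^{-d}\id r$.
\end{theorem}

\begin{theorem}\label{thm:dimension}
If $1\leq k\leq d$ and $\lambda<k$, then $\dim_\CH(\V\cap H_k)=k-\lambda$ almost
surely.
\end{theorem}

\begin{remark}
The lower bound was proved in \cite{BEMT} by constructing a random measure and
applying Frostman's lemma. We deduce it from Theorem \ref{thm:existence} by
intersecting $\V$ with an independent vacant set. This is a classical device for
random fractals; see for instance \cite{Hawkes,Kahane,Peres}.
\end{remark}

Section \ref{sec:models} fixes the notation and gives a 0-1 law. Theorems
\ref{thm:existence}, \ref{thm:dimension} and \ref{thm:ellipsoids} are proved in
Sections \ref{sec:existence}, \ref{sec:dimension} and \ref{sec:ellipsoids}.
Theorem \ref{thm:connectivity} is proved in Section \ref{sec:connectivity}, which
can be read directly after Section \ref{sec:models}. The proofs use only textbook
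facts, and no result from the papers cited above.

\section{Models and definitions}\label{sec:models}

\subsection{General notation}

Throughout, $d\geq2$. We write $B(x,r)$ for the closed ball with centre $x$ and
radius $r$, $\kappa_m$ for the volume of the unit ball of $\R^m$, and
$e_1,\ldots,e_d$ for the standard basis. The uniform probability measure on the
unit sphere of $\R^d$ is $\sigma$. Hausdorff measure and dimension are denoted by
$\CH^s$ and $\dim_\CH$. The letter $C$ stands for finite constants depending only
on $d$ and $\lambda$, while $c_1$ and $c_2$ are fixed and depend only on $d$.

\subsection{Lines and cylinders}

The measure $\nu_d$ is given by
\begin{equation}\label{eqn:nu}
\int f\id\nu_d=\frac{1}{\kappa_{d-1}}\int\int_{\theta^\perp}
f(y+\R\theta)\id y\id\sigma(\theta).
\end{equation}
Thus the lines within distance $r$ of a given point have mass $r^{d-1}$, and
their direction is uniformly distributed.

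Almost every line can be written uniquely as $L(a,p)=p+\R a$ with
$a\in\R^{d-1}\times\{1\}$ and $p\in H_{d-1}$. The map $a\mapsto\theta=a/\|a\|$
onto the upper hemisphere has Jacobian $\|a\|^{-d}$, and the orthogonal
projection of $H_{d-1}$ onto $\theta^\perp$ has Jacobian $\|a\|^{-1}$. Hence
\eqref{eqn:nu} becomes
\begin{equation}\label{eqn:ap}
\mathrm{d}\nu_d=\Upsilon_d\,\|a\|^{-d-1}\id a\id p,\qquad
\Upsilon_d=\frac{2}{d\,\kappa_d\,\kappa_{d-1}}.
\end{equation}

We identify the pair $(L,r)$ with the cylinder $\Fc(L,r)=\{x:\dist(x,L)<r\}$.
The \emph{mass} of a set of cylinders is its measure under
$\nu_d\times r^{-d}\id r$ on $\mathrm{A}(d,1)\times(0,1]$. A set of mass $t$
therefore contains no cylinder of $\omega$ with probability $e^{-\lambda t}$.

\subsection{A 0-1 law}

\begin{lemma}\label{lem:zeroone}
An event which is invariant under translation by $e_1$ has probability $0$ or
$1$.
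\end{lemma}

\begin{proof}
For almost every line $L$ there is a unique point $t(L)e_1$ of $H_1$ closest to
$L$, and $t(L+e_1)=t(L)+1$. For $n\in\Z$, take the cylinders of $\omega$ with
$n\leq t(L)<n+1$ and translate them by $-ne_1$. This encodes $\omega$ as an
i.i.d.\ sequence, on which translation by $e_1$ acts as the shift. The shift of
an i.i.d.\ sequence is ergodic.
\end{proof}

\section{The existence phase transition}\label{sec:existence}

In this section we derive Theorem \ref{thm:existence} from three estimates. For
$0<\eps\leq1$, let $\V_\eps$ be the set left vacant by the cylinders of $\omega$
with radius larger than $\eps$. These sets are closed, and they decrease to $\V$
as $\eps\downarrow0$.

\begin{proposition}\label{prop:estimates}
For $0<\eps\leq1$,
\begin{itemize}
\item[a)] $\BP(x\in\V_\eps)=\eps^\lambda$ for $x\in\R^d$;
\item[b)] $\BP(x,y\in\V_\eps)\leq C\eps^{2\lambda}\|x-y\|^{-\lambda}$ for
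distinct $x,y\in[0,1]^d$;
\item[c)] $\BP(B(x,\eps/2)\cap\V_\eps\neq\emptyset)\leq C\eps^\lambda$ for
$x\in\R^d$.
\end{itemize}
\end{proposition}

\begin{proof}
Part $a)$: By \eqref{eqn:nu}, the direction and radius of the cylinders
containing $x$ are distributed according to $\sigma\times r^{-1}\id r$. Those
with $r>\eps$ thus have mass $\log(1/\eps)$.

\smallskip\noindent
Part $b)$: Let $\phi\in[0,\pi]$ be the angle between $\theta$ and $x-y$. A
cylinder with direction $\theta$ which contains both $x$ and $y$ has
$2r>\|x-y\|\sin\phi$. So the cylinders containing both points have mass at most
\[
\int\log\frac{2\sqrt d}{\|x-y\|\sin\phi}\id\sigma(\theta)
=\log\frac1{\|x-y\|}+C,
\]
where the integral is finite because $\phi$ has a bounded density. Now use part
$a)$ and inclusion-exclusion for the masses.

\smallskip\noindent
Part $c)$: The cylinder $\Fc(L,r)$ contains $B(x,\eps/2)$ exactly when
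$\dist(x,L)<r-\eps/2$. By Bernoulli's inequality, such cylinders with $r>\eps$
have mass
\[
\int_\eps^1\Big(1-\frac{\eps}{2r}\Big)^{d-1}\frac{\mathrm{d}r}{r}
\geq\log\frac1\eps-\frac{d-1}{2}.
\]
If the ball meets $\V_\eps$, then none of them belongs to $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $I=[0,1]^k\times\{0\}^{d-k}$ and $q(\eps)=\BP(\V_\eps\cap I\neq\emptyset)$.
By compactness, $q(\eps)$ decreases to $q=\BP(\V\cap I\neq\emptyset)$ as
$\eps\downarrow0$.

Suppose that $\lambda<k$, and let $Y=\ell_k(\V_\eps\cap I)$. Parts $a)$ and $b)$
of Proposition \ref{prop:estimates} give
\[
q(\eps)\geq\frac{\BE[Y]^2}{\BE[Y^2]}
\geq\Big(C\int_I\int_I\|x-y\|^{-\lambda}\id x\id y\Big)^{-1}>0.
\]
Hence $q>0$, and $\V\cap H_k\neq\emptyset$ almost surely by Lemma
\ref{lem:zeroone}.

Next, cover $I$ by at most $C\eps^{-k}$ balls of radius $\eps/2$, and let
$Z_\eps$ be the number of them which meet $\V_\eps$. For any $\lambda$, part $c)$
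gives
\begin{equation}\label{eqn:first}
\BE[Z_\eps]\leq C\eps^{\lambda-k}.
\end{equation}
Suppose that $\lambda\geq k$ and fix an integer $m\geq1$, so that
$\BP(Z_\eps>m)\leq C/m$. The cylinders with radius in $(\eps/2,\eps]$ which
contain a given ball of the cover have mass
$b=\int_{1/2}^1(t-\frac12)^{d-1}t^{-d}\id t>0$. Colour the cylinders of $\omega$
with radius in this range independently and uniformly with $m$ colours. They are
independent of $\V_\eps$. So, given $\V_\eps$ with $Z_\eps\leq m$, the probability
that for every $i\leq Z_\eps$ the $i$th ball meeting $\V_\eps$ lies in a cylinder
of colour $i$ is at least $(1-e^{-\lambda b/m})^m$. When this happens,
$\V_{\eps/2}\cap I=\emptyset$. Therefore
\begin{equation}\label{eqn:kill}
q(\eps)-q(\eps/2)\geq\big(1-e^{-\lambda b/m}\big)^m\,(q-C/m).
\end{equation}
The left side tends to $0$ with $\eps$, and so $q\leq C/m$. As $m$ is arbitrary,
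$q=0$. Since countably many translates of $I$ cover $H_k$, the theorem follows.
\end{proof}

\section{The Hausdorff dimension of $\V$}\label{sec:dimension}

Both bounds on the dimension can be read off from the previous section.

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
By \eqref{eqn:first} and Fatou's lemma, almost surely
\[
\CH^{k-\lambda}(\V\cap I)\leq\liminf_{n\to\infty}n^{\lambda-k}Z_{1/n}<\infty.
\]
Thus $\dim_\CH(\V\cap H_k)\leq k-\lambda$.

Let $0<s<k-\lambda$, and let $\V'$ be the vacant set of an independent process
with parameter $s$. A fixed closed set $F$ with $\dim_\CH F<s$ can be covered by
balls $B(x_i,\eps_i/2)$ with $\sum_i\eps_i^s$ arbitrarily small. By Proposition
\ref{prop:estimates} $c)$ and a union bound, $\V'$ almost surely misses $F$. On
the other hand, $\V\cap\V'$ is the vacant set of a process with parameter
$\lambda+s<k$, so $\V'$ almost surely meets $\V\cap H_k$ by Theorem
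\ref{thm:existence}. Conditioning on $\V$, we find that
$\dim_\CH(\V\cap H_k)\geq s$ almost surely. Let $s\uparrow k-\lambda$ along a
sequence.
\end{proof}

\section{Cylinders intersecting subspaces}\label{sec:ellipsoids}

Here we prove Theorem \ref{thm:ellipsoids}. Write $x'$ and $x''$ for the
projections of $x\in\R^d$ onto $H_k$ and $H_k^\perp$. The squared distance from
$L(a,p)$ to $H_k$ is
\[
h(a,p'')=\min_{t\in\R}\|p''+ta''\|^2
=\|p''\|^2-\frac{\langle a'',p''\rangle^2}{\|a''\|^2}.
\]
In this notation, the shape measure of \cite{BEMT} is
\begin{equation}\label{eqn:xi}
\xi_{k,r}(\mathbf E)=\Upsilon_d\int_{h(a,p'')<r^2}
\mathbf 1\big\{\Fc(L(a,p''),r)\cap H_k\text{ has shape in }\mathbf E\big\}\,
\frac{\mathrm{d}a\id p''}{\|a\|^{d+1}}.
\end{equation}
When $k=d-1$ we have $p''=0$, and the integral is over $a$ only.

\begin{proof}[Proof of Theorem \ref{thm:ellipsoids}]
On $H_k$, the function $x\mapsto\dist(x,L(a,p))^2$ is a quadratic polynomial with
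minimum $h(a,p'')$. Its leading part $\|x\|^2-\langle x,a\rangle^2/\|a\|^2$ is
positive definite, since $a\notin H_k$. Hence $\Fc(L(a,p),r)\cap H_k$ is an
ellipsoid if $h(a,p'')<r^2$, and is empty otherwise. Moreover, it is the
translate by $p'$ of $\Fc(L(a,p''),r)\cap H_k$. So for fixed $(a,p'',r)$ the shape
is fixed, and the centre is $p'$ plus a constant. Integrating first over $p'$ in
\eqref{eqn:ap}, we see that the image of $\nu_d$ is $\ell_k\times\xi_{k,r}$.
Integrating also over $r$ gives $\ell_k\times\xi_k$. The mapping theorem for
Poisson processes completes the proof.
\end{proof}

\section{The connectivity phase transition}\label{sec:connectivity}

We treat the positive and the negative part of Theorem \ref{thm:connectivity} in
separate subsections.

\subsection{Connectivity when $d\geq3$}

We need three lemmas. The first is the Loomis--Whitney inequality
\cite{LW,Finner} for a Poisson process, and it is our substitute for
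independence.

\begin{lemma}\label{lem:three}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be measurable sets of cylinders with
$\Gamma_1\cap\Gamma_2\cap\Gamma_3=\emptyset$. If the event $A_i$ is determined by
the restriction of $\omega$ to $\Gamma_i$ for $i=1,2,3$, then
\[
\BP(A_1\cap A_2\cap A_3)\leq\sqrt{\BP(A_1)\BP(A_2)\BP(A_3)}.
\]
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2,\omega_3$ be the restrictions of $\omega$ to $\Gamma_1^c$,
$\Gamma_1\setminus\Gamma_2$ and $\Gamma_1\cap\Gamma_2$. They are independent, and
$A_i$ does not depend on $\omega_i$. Therefore $f=\BP(A_1\mid\omega_1,\omega_2)$
is a function of $\omega_2$, and $g=\BP(A_2\mid\omega_1,\omega_2)$ is a function
of $\omega_1$, so that $\BE[fg]=\BP(A_1)\BP(A_2)$. Given $(\omega_1,\omega_2)$,
the event $A_3$ is determined and $A_1\cap A_2$ has probability at most
$\min(f,g)\leq\sqrt{fg}$. By the Cauchy--Schwarz inequality,
\[
\BP(A_1\cap A_2\cap A_3)\leq\BE\big[\mathbf 1_{A_3}\sqrt{fg}\,\big]
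\leq\sqrt{\BP(A_3)\BE[fg]}.\qedhere
\]
\end{proof}

Let $d\geq3$ and $c_1=\sqrt d\,(10d)^{d-1}$. Fix an integer $N\geq3$ so large
that
\begin{equation}\label{eqn:N}
\eta:=\frac{c_1N}{N^{d-1}}<\frac{1}{2(d+1)}.
\end{equation}
This is the only place where $d\geq3$ is needed. For $n\geq0$, a \emph{level $n$
box} is a set $N^{-n}(z+[0,1]^d)$ with $z\in\Z^d$. Its \emph{children} are the
$N^d$ level $n+1$ boxes inside it. For a box $X$, let $\Gamma(X)$ be the set of
cylinders which meet $X$ and whose radius is at most the side length of $X$.

\begin{lemma}\label{lem:triple}
Any family of more than $c_1N$ children of a box has three members $X_1,X_2,X_3$
with $\Gamma(X_1)\cap\Gamma(X_2)\cap\Gamma(X_3)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that there is no such triple, and rescale so that the children have side
$1$. Among the centres of the members, let $x,y$ be at maximal distance $D$, and
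let $z$ be any other. Some cylinder of radius at most $1$ meets the three
corresponding boxes, and its axis passes within $1+\sqrt d/2\leq d$ of each of
$x,y,z$. Projecting the axis onto a plane through $x,y,z$, we see that the
triangle $xyz$ fits in a rectangle with sides $2d$ and $D$. Its area is thus at
most $2dD$, and so $z$ is within $4d$ of the line through $x$ and $y$. The whole
family therefore lies in a tube of radius $5d$ and length $\sqrt d\,N$. This tube
has volume at most $c_1N$, which is a contradiction.
\end{proof}

Two boxes of the same level are \emph{adjacent} if they share a
$(d-1)$-dimensional face. Connected families and clusters of boxes refer to this
adjacency. A \emph{row} in direction $e_i$ consists of $N$ children of a box whose
positions differ only in the $i$th coordinate. A box has $N^{d-1}$ rows in each
direction. The next lemma is proved by the usual canonical path argument.

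\begin{lemma}\label{lem:core}
Remove at most $c_1N$ children of a box. Then one cluster of the remaining
children contains more than half of the rows in each direction.
\end{lemma}

\begin{proof}
Call a row intact if none of its members was removed. In each direction, the
fraction of rows which are not intact is at most $\eta$. Index the children by
$\{1,\ldots,N\}^d$, and choose two of them, $u$ and $w$, independently and
uniformly. They are joined by the $d$ rows
\[
(w_1,\ldots,w_{i-1},\,\ast\,,u_{i+1},\ldots,u_d),\qquad i=1,\ldots,d,
\]
each of which is uniform among the rows in its direction. With probability at
least $1-d\eta$ they are all intact. Hence, for some value of $u$, the cluster of
$u$ contains a fraction at least $1-d\eta$ of all the children. In each direction
this cluster meets a fraction at least $1-d\eta$ of the rows, and it contains
every intact row that it meets. Finally, $1-d\eta-\eta>1/2$ by \eqref{eqn:N}.
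\end{proof}

\begin{theorem}\label{thm:connected}
Let $d\geq3$. For all sufficiently small $\lambda>0$, the set $\V$ almost surely
has a connected subset with more than one point.
\end{theorem}

\begin{proof}
\emph{Step 1: bad boxes are rare.}
A box of side $s$ is \emph{hit} if it meets a cylinder of $\omega$ with radius in
$(s/N,s]$. The probability of this is at most
\[
\lambda\int_{s/N}^{s}(r+\sqrt d\,s)^{d-1}r^{-d}\id r=c_2\lambda,
\]
where $c_2$ does not depend on $s$. No box is \emph{$0$-bad}, and a box is
\emph{$(j+1)$-bad} if it is hit or if more than $c_1N$ of its children are
$j$-bad. By induction on $j$, a $j$-bad box is also $(j+1)$-bad, and whether $X$
is $j$-bad is determined by the restriction of $\omega$ to $\Gamma(X)$.

Let $\beta_j$ be the supremum over all boxes of the probability of being $j$-bad.
A $(j+1)$-bad box which is not hit has three $j$-bad children as in Lemma
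\ref{lem:triple}. There are at most $N^{3d}$ such triples of children, and so
Lemma \ref{lem:three} gives
\begin{equation}\label{eqn:recursion}
\beta_{j+1}\leq c_2\lambda+N^{3d}\beta_j^{3/2},\qquad \beta_0=0.
\end{equation}
Let $\delta=N^{-6d}/4$, so that $N^{3d}\delta^{3/2}=\delta/2$, and assume that
$c_2\lambda\leq\delta/2$. Then $\beta_j\leq\delta$ for every $j$. Call a box
\emph{bad} if it is $j$-bad for some $j$, and \emph{good} otherwise. Since these
events increase with $j$, a box is bad with probability at most $\delta<1$. By
Lemma \ref{lem:zeroone}, there is almost surely a good level $0$ box $X_0$.

\medskip\noindent
\emph{Step 2: a good box contains a connected subset of $\V$.}
A good box is not hit. It also has at most $c_1N$ bad children, because its bad
children are all $j$-bad for one sufficiently large $j$. Remove them, and call
the cluster provided by Lemma \ref{lem:core} the \emph{core} of the box. If two
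good boxes are adjacent, then each of the two cores contains more than half of
the rows perpendicular to the common face. Some row in one core is therefore
continued by a row in the other, and the union of the two cores is connected.

Let $\CK_0=\{X_0\}$, and let $\CK_{n+1}$ be the union of the cores of the boxes
in $\CK_n$. By induction, $\CK_n$ is a connected family of good level $n$ boxes.
The sets $K_n=\bigcup_{X\in\CK_n}X$ are compact, connected and decreasing, so
$K=\bigcap_nK_n$ is connected. No cylinder of $\omega$ with radius in
$(N^{-n-1},N^{-n}]$ meets $K_n$, and hence $K\subset\V$. Since cores are
non-empty, $K$ meets every box of $\CK_1$. These boxes include the two disjoint
ends of a row, and so $K$ has more than one point.
\end{proof}

\subsection{Planar sections when $d=2,3$}

As in \cite{BEMT}, whose argument for $d=3$ follows \cite{TU}, we show that every
rectangle is crossed by a single cylinder. One computation handles both
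dimensions, without reference to ellipses.

\begin{theorem}\label{thm:disconnected}
If $d\in\{2,3\}$ and $\lambda>0$, then $\V\cap H_2$ is almost surely totally
disconnected.
\end{theorem}

\begin{proof}
Fix a rectangle in $H_2$ and two opposite sides of it. After an isometry, the
rectangle is $[-u,u]\times\{0\}^{d-2}\times[0,v]$, and the two sides lie in
$\{x_d=0\}$ and $\{x_d=v\}$. The line $L(a,p)$ passes through $p$ and $p+va$.
Suppose that
\[
|p_1|,\,|va_1|<u/2\qquad\text{and, if }d=3,\qquad|p_2|,\,|va_2|<r/2.
\]
Then $\Fc(L(a,p),r)$ meets both sides, and by convexity it contains a segment
joining them. By \eqref{eqn:ap}, these lines have measure at least
$c\,r^{2(d-2)}$ for $r\leq1$, where $c=c(u,v)>0$. Since
\[
\int_0^1r^{2(d-2)}r^{-d}\id r=\int_0^1r^{d-4}\id r=\infty,
\]
the two sides are almost surely joined by a segment disjoint from $\V$.

Almost surely, this holds for both pairs of opposite sides of all axis-parallel
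rectangles in $H_2$ with rational corners. Every point of $H_2$ is surrounded by
arbitrarily small square annuli, each the union of four such rectangles
overlapping at the corners. The lengthwise crossings of these four contain a
closed polygon which surrounds the point and misses $\V$. Thus no connected
subset of $\V\cap H_2$ contains two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connectivity}]
In view of Theorems \ref{thm:connected} and \ref{thm:disconnected}, only the bound
$\lambda_c\leq d-1$ remains. Let $\lambda\geq d-1$. By Theorem
\ref{thm:existence} and isometry invariance, $\V$ almost surely misses every
hyperplane $\{x_i=t\}$ with $1\leq i\leq d$ and $t$ rational. Any two points of
$\V$ are separated by one of these, and so $\V$ is totally disconnected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} C.~Alves and A.~Teixeira.
Cylinders' percolation: decoupling and applications. arXiv:2112.10055.

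\bibitem{Broman} E.~I.~Broman.
The existence phase transition for scale invariant Poisson random fractal
models. arXiv:1803.00258.

\bibitem{BC} E.~I.~Broman and F.~Camia.
Universal behavior of connectivity properties in fractal percolation models.
\emph{Electron. J. Probab.} 15 (2010), 1394--1414.

\bibitem{BEMT} E.~I.~Broman, O.~Elias, F.~Mussini and J.~Tykesson.
The fractal cylinder process: existence and connectivity phase transitions.
\emph{Ann. Appl. Probab.} 31 (2021), 2192--2243. arXiv:2001.10302.

\bibitem{BJT} E.~I.~Broman, J.~Jonasson and J.~Tykesson.
The existence phase transition for two Poisson random fractal models.
\emph{Electron. Commun. Probab.} 22 (2017), Paper No.~21.

\bibitem{CCD} J.~T.~Chayes, L.~Chayes and R.~Durrett.
Connectivity properties of Mandelbrot's percolation process.
\emph{Probab. Theory Related Fields} 77 (1988), 307--324.

\bibitem{DM} F.~M.~Dekking and R.~W.~J.~Meester.
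On the structure of Mandelbrot's percolation process and other random Cantor
sets. \emph{J. Statist. Phys.} 58 (1990), 1109--1126.

\bibitem{Finner} H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{Hawkes} J.~Hawkes.
Trees generated by a simple branching process.
\emph{J. London Math. Soc. (2)} 24 (1981), 373--384.

\bibitem{HST} M.~R.~Hil\'ario, V.~Sidoravicius and A.~Teixeira.
Cylinders' percolation in three dimensions.
\emph{Probab. Theory Related Fields} 163 (2015), 613--642.

\bibitem{Kahane} J.-P.~Kahane.
\emph{Some Random Series of Functions}, second edition.
Cambridge University Press, 1985.

\bibitem{LW} L.~H.~Loomis and H.~Whitney.
An inequality related to the isoperimetric inequality.
\emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{Peres} Y.~Peres.
Intersection-equivalence of Brownian paths and certain branching processes.
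\emph{Comm. Math. Phys.} 177 (1996), 417--434.

\bibitem{Shepp} L.~A.~Shepp.
Covering the line with random intervals.
\emph{Z. Wahrsch. Verw. Gebiete} 23 (1972), 163--170.

\bibitem{TU} A.~Teixeira and D.~Ungaretti.
Ellipses percolation. \emph{J. Stat. Phys.} 168 (2017), 369--393.

\bibitem{TW} J.~Tykesson and D.~Windisch.
Percolation in the vacant set of Poisson cylinders.
\emph{Probab. Theory Related Fields} 154 (2012), 165--191.

\end{thebibliography}

\end{document}
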